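\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\En{\mathcal{E}}
\def\Comb{{\rm Comb}}
\def\DB{{\rm DB}}
\def\Br{{\rm Br}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Minimal Steklov eigenvalues: a short proof]{A short proof of the theorem on minimal Steklov eigenvalues of combinatorial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper, we give a short proof of the theorem of C. Yu and Y. Yu [arXiv:2202.06576] on the least possible $i^{\rm th}$ Steklov eigenvalue of a connected graph with $n$ vertices, including all of its equality statements. The proof combines a Cauchy--Schwarz inequality on rooted trees with an extremal choice of a spanning forest. It needs no nodal domains, no rearrangement of trees and none of Friedman's lemmas on clump numbers.
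\end{abstract}
\maketitle

\section{Introduction}
The Steklov eigenvalues of a compact Riemannian manifold with boundary form the spectrum of its Dirichlet-to-Neumann map, which takes a function on the boundary to the normal derivative of its harmonic extension. Their counterparts on graphs were introduced by Hua, Huang and Wang \cite{HHW} and by Hassannezhad and Miclo \cite{HM}. Lower bounds for the first positive eigenvalue were found by Perrin \cite{Pe}. For upper bounds on trees, see He and Hua \cite{HH} and the recent works \cite{AJLY,ALS}.

This paper concerns the sharp lower bounds in terms of the number of vertices. For Laplacian eigenvalues they are due to Friedman \cite{FR96}, and for Steklov eigenvalues to C. Yu and Y. Yu \cite{YY}. The setting is as follows.

\begin{defn}
A \emph{combinatorial graph} is a finite simple graph $G$ with unit weights on vertices and edges, whose boundary $B$ consists of the vertices of degree at most one. Its Steklov eigenvalues are written as $0=\sigma_1(G)\leq\cdots\leq\sigma_{|B|}(G)$, and we put $\sigma_i(G)=+\infty$ for $i>|B|$.
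\end{defn}

Set
\[
\Lambda(l)=\begin{cases}\dfrac1l&0<l<1,\\[2ex]
\dfrac{1}{1+\lfloor\frac{l+1}2\rfloor\left(l-\lfloor\frac{l+1}2\rfloor\right)}&l\geq 1,\end{cases}
\qquad\qquad \theta_i=\frac{1}{4\cos^2\frac{\pi}{2i}},
\]
and write $P_i$ and $C_i$ for the path and the cycle with $i$ vertices. Minimal brooms $\Br(l)$, stars, dumbbells $\DB$ and combs $\Comb$ are described in Section \ref{sec-pre}.

\begin{thm}[Yu--Yu \cite{YY}]\label{thm-main}
The following statements hold for every connected combinatorial graph $G$ with $n\geq2$ vertices.
\begin{enumerate}
\item $\sigma_2(G)\geq\Lambda(\frac{n-1}{2})$, and the graphs attaining this bound are exactly
\begin{enumerate}
\item $\DB(m,2m,m)$ if $n=4m+1$;
\item $\DB(m,2m+1,m)$ if $n=4m+2$;
\item $\DB(m+1,2m,m+1)$, $\DB(m,2m+2,m)$ and $\DB(m,2m+1,m+1)$ if $n=4m+3$;
\item $\DB(m+1,2m+1,m+1)$ if $n=4m+4$.
\end{enumerate}
\item If $2<i<n$, $i\nmid n$ and $m=\lfloor\frac ni\rfloor$, then $\sigma_i(G)\geq\Lambda(m)$. For $n=im+1$, the graphs attaining this bound are exactly the stars of degree $i$ all of whose arms are minimal brooms $\Br(m)$.
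\item If $2<i<n$ and $n=im$, then $\sigma_i(G)\geq\Lambda(m-1+\theta_i)$. The graphs attaining this bound are exactly $\Comb(P_i;T)$ and, for odd $i$, also $\Comb(C_i;T)$. The tooth $T$ is obtained from $\Br(m-1+\theta_i)$ by deleting the root and taking its neighbor as the new root.
\end{enumerate}
\end{thm}

The only earlier proof that we know is the one in \cite{YY}. It builds a theory of Steklov nodal domains, solves a Dirichlet problem on trees by successive rearrangements, and bounds $\sigma_2$ of a tree by its clump number. Higher eigenvalues are reached through three edge-removal lemmas quoted from \cite{FR96} and a fourth one proved by induction. The equality cases further use the spectra of the extremal graphs and a classification of the graphs whose spanning trees are all isomorphic.

Our strategy avoids these steps. Among the spanning forests of $G$ whose trees all have more than $m$ vertices, we take one with the fewest edges. Every branch at a centroid of one of its trees then has at most $m$ edges. If there are fewer than $i$ trees, some combination of the first $i$ eigenfunctions vanishes at the chosen centroids, and the Cauchy--Schwarz inequality on each branch gives $\sigma_i(G)\geq\Lambda(m)$. Only one other situation arises: $i\mid n$ and the forest consists of $i$ trees of equal size. There the same inequality is applied to each whole tree. Since we work with eigenfunctions of $G$ itself, the extremal graphs can be read off from the equality cases of these estimates. The case $i=2$ needs no separate estimate.

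Several ingredients have earlier sources. Making a combination of eigenfunctions vanish at points that cut a tree into short pieces is the method of Friedlander \cite{Fr} for metric graphs. Centroids go back to Jordan \cite{Jo}; they underlie the clump numbers of \cite{FR96} and are used for Steklov upper bounds in \cite{AJLY}. Theorem \ref{thm-arm} below is a form of the Dirichlet estimate in \cite[Section 5]{YY}, with a different proof. For unit edge lengths its inequality also follows from a theorem of Andriantiana, Dadedzi and Wagner \cite{ADW} on ancestral matrices, and estimates along paths already appear in \cite{Pe}. In the case of $i$ equal trees, the use of the top eigenvector of the contracted tree comes from \cite{FR96,YY}. We also take from \cite{YY} the test vector in Lemma \ref{lem-top}, the idea of moving all Dirichlet weight to a vertex where the function is smallest, and the product functions on combs. Our contribution is the replacement of the nodal and edge-removal theory by Lemma \ref{lem-forest}, the direct proof of Theorem \ref{thm-arm}, and the arguments for the equality cases.

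The rest of the paper has four sections. Section \ref{sec-pre} fixes notation and records the standard facts that we use: the min-max principle, the Perron--Frobenius theorem, and the Laplacian spectra of paths and cycles. Section \ref{sec-arm} proves the inequality on rooted trees, Section \ref{sec-forest} constructs the spanning forest, and Section \ref{sec-min} proves Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-pre}
In this section, we fix notation and recall two standard lemmas. Throughout, $G$ is a connected combinatorial graph with $n\geq2$ vertices and boundary $B$. For a function $f$ on the vertices of a graph $H$ and a set $X$ of vertices, put
\[
\En_H(f)=\sum_{e=\{x,y\}\in E(H)}\frac{(f(x)-f(y))^2}{\ell_e},\qquad \|f\|_X^2=\sum_{x\in X}f(x)^2.
\]
The edge length $\ell_e$ is $1$ unless stated otherwise.

Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ be the Laplacian of $G$. A Steklov eigenfunction with eigenvalue $\sigma$ is a nonzero $f\in\R^{V(G)}$ with
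\begin{equation}\label{eq-eigen}
\Delta f=0\ \text{ on }V(G)\setminus B,\qquad -\Delta f=\sigma f\ \text{ on }B.
\end{equation}
When $\sigma_i(G)$ is finite, we denote by $U_i$ the $i$-dimensional space spanned by eigenfunctions for $\sigma_1(G),\dots,\sigma_i(G)$ that are orthonormal on $B$. All the lower bounds are strict when $\sigma_i(G)=+\infty$, so we assume $\sigma_i(G)$ to be finite whenever $U_i$ is used.

\begin{lem}\label{lem-minmax}
\begin{enumerate}
\item Every nonzero $f\in U_i$ satisfies $\|f\|_B>0$ and $\En_G(f)\leq\sigma_i(G)\|f\|_B^2$. If equality holds, then $f$ is an eigenfunction.
\item If all nonzero $f$ in some $i$-dimensional subspace of $\R^{V(G)}$ satisfy $\|f\|_B>0$ and $\En_G(f)\leq\sigma\|f\|_B^2$, then $\sigma_i(G)\leq\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
The Steklov eigenvalues are those of the quadratic form $u\mapsto\En_G(\widehat u)$ on $\R^B$, where $\widehat u$ is the harmonic extension of $u$. Expanding in eigenfunctions gives (1). Since $\widehat u$ has the least energy among all extensions of $u$, the min-max principle gives (2).
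\end{proof}

\begin{lem}\label{lem-top}
Let $i\geq2$.
\begin{enumerate}
\item If $K=P_i$, or if $K=C_i$ with $i$ odd, then the largest eigenvalue of the form $\En_K$ on $\R^{V(K)}$ is $1/\theta_i$.
\item For each tree $H$ on $\{1,\dots,i\}$, there are $\varphi_1,\dots,\varphi_i>0$ and $\mu\geq1/\theta_i$ such that
\begin{equation}\label{eq-perron}
\sum_{k\sim j}\Big(1+\frac{\varphi_k}{\varphi_j}\Big)=\mu\qquad(j=1,\dots,i),
\end{equation}
with $\mu>1/\theta_i$ unless $H$ is a path.
\end{enumerate}
\end{lem}
\begin{proof}
The Laplacian eigenvalues of $P_i$ and $C_i$ are $2-2\cos\frac{\pi k}{i}$ and $2-2\cos\frac{2\pi k}{i}$ respectively, for $0\leq k<i$ (see \cite[Section 1.4]{BH}). This gives (1).

For (2), the form $\sum_{\{j,k\}\in E(H)}(g_j+g_k)^2$ has a nonnegative irreducible matrix. By the Perron--Frobenius theorem, its largest eigenvalue $\mu$ has a positive eigenvector $\varphi$, and \eqref{eq-perron} is the eigenvalue equation. If $H$ is a path, changing signs at alternate vertices turns the form into $\En_H$, so $\mu=1/\theta_i$. Otherwise some vertex has three neighbors. Taking $g=3$ at that vertex, $g=1$ at three neighbors and $g=0$ elsewhere gives $\mu\geq48/12=4>1/\theta_i$.
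\end{proof}

We now describe the graphs in Theorem \ref{thm-main}.

\begin{defn}\label{def-arm}
\begin{enumerate}
\item An \emph{arm} is a finite tree $A$ of total length at least $1$ with a root $z$ of degree one, in which the edge at $z$ has length in $(0,1]$ and all other edges have length $1$. The leaves other than $z$ are called \emph{tips}, and $L(A)$ is the set of tips. An edge ending at a tip always has length $1$.
\item A \emph{broom} is an arm whose tips all have the same neighbor. A broom of total length $l$ with $d$ tips consists of a path of length $l-d$ starting at $z$, called the \emph{handle}, and $d$ edges attached at its end.
\item Such a broom is a \emph{minimal broom} $\Br(l)$ if $d$ maximizes $d(l-d)$ among positive integers, that is, if $d$ is a positive integer nearest to $l/2$.
\end{enumerate}
\end{defn}

These are the minimal brooms of \cite{YY}, where the root is called the Dirichlet boundary vertex. There are two of them when $l\geq3$ is an odd integer, and one for every other $l\geq1$. Since $\lfloor\frac{l+1}2\rfloor$ is an integer nearest to $l/2$,
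\begin{equation}\label{eq-Lambda}
\frac1{\Lambda(l)}=1+\max_{d=1,2,\dots}d(l-d)\qquad(l\geq1).
\end{equation}
In particular, $\Lambda$ is strictly decreasing on $[1,\infty)$.

For a broom $A$ with $d$ tips, let $h_A$ be the function that vanishes at the root and increases with slope $d$ along the handle and with slope $1$ along the remaining edges. Its value at each tip is $1+d(l-d)$. We shall use the following evident property:
\begin{equation}\label{eq-profile}
\text{if $x\neq y$ and $h_A(x)=h_A(y)$, then $x$ and $y$ are both tips.}
\end{equation}

\begin{defn}
\begin{enumerate}
\item A \emph{star} of degree $k\geq1$ is obtained from $k$ arms with unit edge lengths by identifying their roots. The resulting vertex is its \emph{center}. Thus every nontrivial tree is a star with any prescribed vertex as center.
\item The \emph{dumbbell} $\DB(d,k,d')$ is a path of length $k$ with $d$ pendant edges attached at one end and $d'$ at the other.
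\item For a connected graph $K$ and a rooted tree $T$, the \emph{comb} $\Comb(K;T)$ is obtained by attaching a copy of $T$, by its root, at each vertex of $K$. These copies are its \emph{teeth}.
\end{enumerate}
\end{defn}

\section{A lower bound for the energy on an arm}\label{sec-arm}
In this section, we prove the inequality that produces both the function $\Lambda$ and the minimal brooms.

\begin{thm}\label{thm-arm}
Let $A$ be an arm of total length at most $l$, let $X\subset L(A)$, and let $f\in\R^{V(A)}$ vanish at the root. Then
\[
\En_A(f)\geq\Lambda(l)\|f\|_X^2.
\]
For $f\not\equiv0$, equality holds if and only if $A$ is a minimal broom $\Br(l)$, $X=L(A)$, and $f$ is a multiple of $h_A$.
\end{thm}
\begin{proof}
Let $A$ have total length $k$ and $d$ tips. The set $I$ of edges not ending at a tip has total length $k-d$. Let $a_e$ be the slope of $f$ on $e\in I$ in the direction away from the root. For a tip $x$, let $a_x$ be the slope on the edge ending at $x$, and let $I_x$ consist of the edges of $I$ between the root and $x$. Then $f(x)=a_x+\sum_{e\in I_x}\ell_ea_e$. By the Cauchy--Schwarz inequality,
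\begin{equation}\label{eq-CS}
f(x)^2\leq\Big(1+d\sum_{e\in I_x}\ell_e\Big)\Big(a_x^2+\frac1d\sum_{e\in I}\ell_ea_e^2\Big),
\end{equation}
with equality exactly when
\begin{equation}\label{eq-CS-equality}
a_e=da_x\ \text{ for }e\in I_x,\qquad a_e=0\ \text{ for }e\in I\setminus I_x.
\end{equation}
The first factor in \eqref{eq-CS} is at most $1+d(k-d)$, and the second factors for the $d$ tips add up to $\En_A(f)$. Hence, by \eqref{eq-Lambda},
\[
\|f\|_X^2\leq\|f\|_{L(A)}^2\leq\big(1+d(k-d)\big)\En_A(f)\leq\frac{\En_A(f)}{\Lambda(l)}.
\]

Suppose that equality holds throughout and $f\not\equiv0$. Then $k=l$, the integer $d$ maximizes $d(l-d)$, and \eqref{eq-CS-equality} holds for every tip. Either $A$ is a single edge or the edge at the root lies in every $I_x$. In both cases the $a_x$ have a common value $c$, and $c\neq0$ because $f\not\equiv0$. Each $e\in I$ lies in some $I_x$, so $a_e=dc\neq0$, and therefore $e$ lies in every $I_x$. Thus $A$ is a minimal broom and $f=ch_A$. As $f$ vanishes at no tip, $X=L(A)$.

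Conversely, a minimal broom $A=\Br(l)$ with $d$ tips has $\En_A(h_A)=d^2(l-d)+d=d/\Lambda(l)$ and $\|h_A\|_{L(A)}^2=d/\Lambda(l)^2$.
\end{proof}

\section{Spanning forests of stars}\label{sec-forest}
In this section, we cut $G$ into arms to which Theorem \ref{thm-arm} applies.

\begin{defn}
Let $m$ be a positive integer. An \emph{$m$-forest} of $G$ is a spanning forest in which each component has more than $m$ vertices and is given a center at which all its arms have total length at most $m$.
\end{defn}

\begin{lem}\label{lem-forest}
If $1\leq m<n$, then $G$ has an $m$-forest.
\end{lem}
\begin{proof}
Consider the spanning forests whose components all have more than $m$ vertices; a spanning tree is an example. Take one with the fewest edges. In each component $T$, choose a center $s$ that minimizes the sum of the distances in $T$ to all vertices of $T$.

Let $C$ be a component of $T-s$. Moving from $s$ to its neighbor in $C$ changes the sum by $|V(T)\setminus V(C)|-|V(C)|$, so $|V(T)\setminus V(C)|\geq|V(C)|$. If $|V(C)|>m$, we could therefore delete the edge from $s$ to $C$, contrary to the choice of the forest. So the arm containing $C$ has total length $|V(C)|\leq m$.
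\end{proof}

\begin{prop}\label{prop-forest}
If $G$ has an $m$-forest $F$ with $r<i$ components, then $\sigma_i(G)\geq\Lambda(m)$.
\end{prop}
\begin{proof}
Let $s_1,\dots,s_r$ be the centers, and put
\begin{equation}\label{eq-W}
W=\{f\in U_i\ |\ f(s_1)=\cdots=f(s_r)=0\}.
\end{equation}
Then $\dim W\geq i-r>0$. Each vertex of $B$ is a center or a tip of an arm of $F$. Summing Theorem \ref{thm-arm} over all arms $A$ of $F$, with $X=B\cap L(A)$, we get for $f\in W$
\begin{equation}\label{eq-chain-star}
\sigma_i(G)\|f\|_B^2\geq\En_G(f)\geq\sum_A\En_A(f)\geq\Lambda(m)\|f\|_B^2.
\end{equation}
Any nonzero $f\in W$ gives the result.
\end{proof}

\section{Minimal Steklov eigenvalues}\label{sec-min}
In this section, we prove parts (2) and (3) of Theorem \ref{thm-main} for all $i\geq2$. Part (1) is then the case $i=2$. We begin with the stars.

\begin{thm}\label{thm-star}
Let $2\leq i<n$ and $m=\lfloor\frac ni\rfloor$. Then $\sigma_i(G)\geq\Lambda(m)$. When $n=im+1$, equality holds if and only if $G$ is a star of degree $i$ whose arms are minimal brooms $\Br(m)$.
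\end{thm}
\begin{proof}
Let $F$ be an $m$-forest, with components $T_1,\dots,T_r$ and centers $s_1,\dots,s_r$. Since $r\leq\frac n{m+1}<i$, Proposition \ref{prop-forest} gives the inequality.

Suppose that $n=im+1$ and $\sigma_i(G)=\Lambda(m)$, and let $W$ be as in \eqref{eq-W}. For every nonzero $f\in W$, equality holds throughout \eqref{eq-chain-star}. Hence:
\begin{enumerate}
\item[(a)] $f$ is an eigenfunction, so $\Delta f(s_j)=0$ by \eqref{eq-eigen} and $f(s_j)=0$;
\item[(b)] $f(x)=f(y)$ for every edge $\{x,y\}$ of $G$ outside $F$;
\item[(c)] every arm $A$ on which $f\not\equiv0$ is a $\Br(m)$ with $L(A)\subset B$, and $f$ is a multiple of $h_A$ on it.
\end{enumerate}
Let $b_j$ be the number of arms of $T_j$ that are minimal brooms $\Br(m)$. For each such arm $A$, let $v_A$ be the neighbor of $s_j$ in $A$. By (c), the linear map $f\mapsto(f(v_A))_A$ is injective on $W$. By (a), (b) and (c), the $b_j$ values belonging to $T_j$ have sum zero. Therefore
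\[
i-r\leq\dim W\leq\sum_{j=1}^r\big(\max\{b_j,1\}-1\big).
\]
On the other hand, $T_j$ has at least $1+m\max\{b_j,1\}$ vertices, so
\[
im+1=n\geq r+m\sum_{j=1}^r\max\{b_j,1\}\geq r+im.
\]
Thus $r=1$, $b_1=i$, and $F$ is a star of degree $i$ with arms $\Br(m)$. Moreover $\dim W=i-1$, so every vector with sum zero occurs as $(f(v_A))_A$.

Suppose that $G$ has an edge $\{x,y\}$ outside $F$. Choose two arms whose union contains $x$ and $y$, and $f\in W$ that is positive on one of them and negative on the other, apart from the center. By (b), (c) and \eqref{eq-profile}, $x$ and $y$ are tips of the same arm and belong to $B$. This is impossible, as they have degree at least two in $G$. Hence $G=F$.

Conversely, let $G$ be such a star. Extend the $i$ functions $h_A$ by zero. By Theorem \ref{thm-arm}, every $f$ in their span satisfies $\En_G(f)=\Lambda(m)\|f\|_B^2$. So $\sigma_i(G)\leq\Lambda(m)$ by Lemma \ref{lem-minmax}.
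\end{proof}

We next treat the combs.

\begin{thm}\label{thm-comb}
Let $n=im$ with $i,m\geq2$, and put $l=m-1+\theta_i$. Let $T$ be $\Br(l)$ with its root deleted, rooted at the neighbor $o$ of the deleted vertex. Then $\sigma_i(G)\geq\Lambda(l)$. Equality holds if and only if $G=\Comb(P_i;T)$, or $i$ is odd and $G=\Comb(C_i;T)$.
\end{thm}
\begin{proof}
Note that $0<\theta_i\leq\frac12$, so $l$ is not an integer and $\Br(l)$ is unique. Let $F$ be an $(m-1)$-forest. If it has fewer than $i$ components, then $\sigma_i(G)\geq\Lambda(m-1)>\Lambda(l)$ by Proposition \ref{prop-forest}. For the inequality and for the necessity of the equality condition, we may thus assume that $F$ consists of $i$ trees $T_1,\dots,T_i$, each with exactly $m$ vertices.

\smallskip\noindent\emph{The inequality.}
Let $S$ be any set of $i-1$ edges that completes $F$ to a spanning tree of $G$. Contracting each $T_j$ in this spanning tree gives a tree $H$ on $\{1,\dots,i\}$. Take $\varphi$ and $\mu$ for $H$ from Lemma \ref{lem-top}. Since $\dim U_i=i$, some nonzero $f\in U_i$ satisfies the $i-1$ linear conditions
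\begin{equation}\label{eq-link}
\frac{f(x)}{\varphi_j}=-\frac{f(y)}{\varphi_k}\qquad\text{for }\{x,y\}\in S,\ x\in V(T_j),\ y\in V(T_k).
\end{equation}
On each edge of $S$, this condition gives
\[
(f(x)-f(y))^2=\Big(1+\frac{\varphi_k}{\varphi_j}\Big)f(x)^2+\Big(1+\frac{\varphi_j}{\varphi_k}\Big)f(y)^2.
\]
Among the vertices of $T_j$ that lie on an edge of $S$, let $o_j$ minimize $|f|$. By \eqref{eq-perron},
\begin{equation}\label{eq-S}
\sum_{\{x,y\}\in S}(f(x)-f(y))^2\geq\mu\sum_{j=1}^if(o_j)^2\geq\frac1{\theta_i}\sum_{j=1}^if(o_j)^2.
\end{equation}
Join a new root to $o_j$ by an edge of length $\theta_i$, and set $f=0$ at that root. This turns $T_j$ into an arm $A_j$ of total length $l$. Since $o_j$ has degree at least two in $G$, we have $B\cap V(T_j)\subset L(A_j)$. Now \eqref{eq-S} and Theorem \ref{thm-arm} give
\begin{equation}\label{eq-chain-comb}
\sigma_i(G)\|f\|_B^2\geq\En_G(f)\geq\En_{F\cup S}(f)\geq\sum_{j=1}^i\En_{A_j}(f)\geq\Lambda(l)\|f\|_B^2.
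\end{equation}

\smallskip\noindent\emph{Necessity.}
Suppose that $\sigma_i(G)=\Lambda(l)$. Then equality holds throughout \eqref{eq-S} and \eqref{eq-chain-comb}. If $f\not\equiv0$ on $T_j$, then by Theorem \ref{thm-arm} it has no zero on $T_j$, and by \eqref{eq-link} we have $f\not\equiv0$ on $T_k$ for each neighbor $k$ of $j$ in $H$. Hence $f\not\equiv0$ on every $T_j$, and we obtain:
\begin{enumerate}
\item[(a)] $A_j=\Br(l)$, $L(A_j)=B\cap V(T_j)$, and $f$ is a nonzero multiple of $h_{A_j}$ on $A_j$;
\item[(b)] $H$ is a path, and both ends of every edge of $S$ lie in $\{o_1,\dots,o_i\}$;
\item[(c)] $f(x)=f(y)$ for every edge $\{x,y\}$ of $G$ outside $F\cup S$.
\end{enumerate}
Here (b) follows from the two equalities in \eqref{eq-S}, because (a) shows that $|f(x)|>|f(o_j)|>0$ for all other vertices $x$ of $T_j$.

An edge outside $F$ cannot have both ends in one $T_j$: by (a), (c) and \eqref{eq-profile} its ends would lie in $B$, although they have degree at least two. Next, by (a), the vertices of $T_j$ outside $B$ form a path, possibly trivial, with the tips attached at one end and $o_j$ at the other. So $o_j$ does not depend on $S$. Every edge between two different trees of $F$ belongs to some choice of $S$, and hence joins two of the $o_j$ by (b). We conclude that $G=\Comb(K;T)$, where $K$ is the connected graph induced on $\{o_1,\dots,o_i\}$.

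By (b), every spanning tree of $K$ is a path. Three edges at one vertex would extend to a spanning tree, so $K$ has maximum degree at most two. Thus $K=P_i$ or $K=C_i$. In the second case, $f$ alternates in sign along the path $S$ by \eqref{eq-link}, and has equal values at its two ends by (c). So $i$ is odd.

\smallskip\noindent\emph{Sufficiency.}
Let $G=\Comb(K;T)$, where $K=P_i$, or $K=C_i$ with $i$ odd. Put $A=\Br(l)$. For $g\in\R^{V(K)}$, let $f=g(u)h_A$ on the tooth at $u\in V(K)$. By Lemma \ref{lem-top}(1) and Theorem \ref{thm-arm},
\begin{align*}
\En_G(f)&=h_A(o)^2\En_K(g)+\|g\|_{V(K)}^2\En_T(h_A)\\
&\leq\|g\|_{V(K)}^2\En_A(h_A)=\Lambda(l)\|f\|_B^2.
\end{align*}
These functions form a space of dimension $i$, so $\sigma_i(G)\leq\Lambda(l)$ by Lemma \ref{lem-minmax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Parts (2) and (3) are contained in Theorems \ref{thm-star} and \ref{thm-comb}. For (1), if $n=2$ then $G=P_2=\DB(0,1,0)$ and $\sigma_2(G)=2=\Lambda(\frac12)$.

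For $n\geq3$, take $i=2$ in Theorem \ref{thm-star} if $n$ is odd, and in Theorem \ref{thm-comb} if $n$ is even. As $\theta_2=\frac12$, both give $\sigma_2(G)\geq\Lambda(\frac{n-1}2)$. In both cases the extremal graphs consist of two minimal brooms $\Br(\frac{n-1}2)$ joined at their roots, the common root being the midpoint of an edge when $n$ is even. These are the dumbbells $\DB(d,n-1-d-d',d')$ in which each of $d,d'$ is a positive integer nearest to $\frac{n-1}4$. Sorting by $n$ modulo $4$ gives the list in (1), where for $n=3$ the three dumbbells listed are all $P_3$.
\end{proof}

\end{document}
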